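\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Sylv}{\mathbf{Sylv}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\Pt}{\operatorname{P}}
\newcommand{\eqs}{\equiv_\sigma}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}
\newcommand{\sg}{\texorpdfstring{$\sigma$}{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

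\title{Power quotients of plactic-like monoids\\ beyond the two types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the quotient of an arbitrary evaluation-preserving
monoid by relations $a^{\sigma(a)}=a$, where $\sigma(a)\geq2$. Abram, Hivert,
Mitchell, Novelli and Tsalakou described these quotients for two special types
of monoids. We prove a single structure theorem that contains both
descriptions and whose hypothesis is necessary as well as sufficient. It gives
normal forms, the cardinality and the idempotents for every $\sigma$. We
determine all power quotients of the shifted plactic monoid and of the monoid
defined by one of the two Knuth relations, the latter being of neither type.
We also count the elements and the idempotents of the $\sigma$-sylvester and
$\sigma$-metasylvester monoids for arbitrary $\sigma$, which those authors left
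open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\A$ be a finite totally ordered alphabet. The \emph{plactic monoid}, whose
elements are the semistandard Young tableaux over $\A$, is presented by the
Knuth relations
\[
xzy=zxy\quad(x\leq y<z),\qquad\qquad yxz=yzx\quad(x<y\leq z);
\]
see \cite[Chapter 5]{Lothaire}. Making its generators idempotent gives the
\emph{stylic monoid} of Abram and Reutenauer~\cite{AR}, whose size is a Bell
number.

Abram, Hivert, Mitchell, Novelli and Tsalakou~\cite{AHMNT} extended this
construction. For a monoid $\M(\A)$ and a function
$\sigma:\A\to\ZZ_{\geq2}$, they consider the \emph{power quotient}
$\M(\A,\sigma)$ obtained by imposing $a^{\sigma(a)}=a$ for every letter $a$.

\subsection{The two types of plactic-like monoids}

The results of \cite{AHMNT} rest on two separate frameworks. A monoid is of
\emph{type 1} when an element of $\M(\A,\sigma)$ is determined by its image in
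$\M(\A,2)$ and its commutative image. This holds for the plactic, Chinese and
hypoplactic monoids, and gives a formula for the cardinality
\cite[Theorem 3.4]{AHMNT}. A monoid is of \emph{type 2} when it has canonical
words that keep equal letters together and are compatible with doubling a
letter. This holds for the hypoplactic, sylvester, hyposylvester and
metasylvester monoids, and gives normal forms \cite[Theorem 3.8]{AHMNT}.

The introduction of \cite{AHMNT} leaves open the cardinalities of the
$\sigma$-sylvester and $\sigma$-metasylvester monoids for non-constant
$\sigma$, and their numbers of idempotents for $\sigma\neq2$. It also suggests
looking for further monoids of type 1.

\subsection{Quotienting an arbitrary monoid}

Let $\M(\A)$ be any evaluation-preserving monoid. We divide the occurrences of
a letter $a$ in a word into intervals, called \emph{strands}. Their number
$s_a(\xi)$ depends only on the class $\xi$ of the word in $\M(\A,2)$. Recording
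the sizes of the strands defines a surjection
\[
\Phi_\sigma:\M(\A,\sigma)\longrightarrow
\bigsqcup_{\xi\in\M(\A,2)}\ \prod_{a\in\A}
\bigl(\ZZ/(\sigma(a)-1)\ZZ\bigr)^{s_a(\xi)}.
\]
Our main result, Theorem~\ref{thm-main}, states that $\Phi_\sigma$ is bijective
\emph{if and only if} the defining relations of $\M(\A)$ remain true in
$\M(\A,\sigma)$ when their letters are replaced by powers. We call $\M(\A)$
\emph{expansible} if this holds for all $\sigma$. Monoids of both types are
expansible. Type 1 is the case where each letter forms a single strand, and in
type 2 the strands are the runs of the canonical word.

We apply the theorem to four monoids; see Table~\ref{table-summary}. The
\emph{half-plactic monoid} $\Hf(\A)$, defined by the first Knuth relation
alone, has the plactic and the sylvester monoids as quotients and is of neither
type. We obtain
\[
|\Hf(\A,\sigma)|=\prod_{a\in\A}\Bigl(1+(\sigma(a)-1)\prod_{b>a}\sigma(b)\Bigr).
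\]
For Serrano's \emph{shifted plactic monoid} $\Sh(\A)$~\cite{Serrano}, we show
that exactly $2^{k-1}$ elements of $\Sh(\A,2)$ lie over each stylic element
with $k$ rows, and that $\Sh(\A)$ is of type 1. For the sylvester and
metasylvester monoids, we solve the enumeration problems above.

Expansibility cannot be dropped, even under the usual axioms for plactic-like
congruences: Proposition~\ref{prop-counter} gives a counterexample lying between
the plactic and hypoplactic congruences.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Monoid & Type & Normal forms & Cardinality, idempotents\\ \hline
expansible & 1, 2 or neither & \ref{cor-size} & \ref{cor-size}, \ref{thm-idem}\\
$\Hf(\A)$ & neither & \ref{thm-half} & \ref{cor-half}\\
$\Sh(\A)$ & 1 & \ref{thm-sh2}, \ref{thm-sh-type} & \ref{cor-sh}\\
$\Sylv(\A)$ & 2 & \cite{AHMNT} & \ref{thm-sylv}\\
$\MS(\A)$ & 2 & \cite{AHMNT} & \ref{thm-ms}
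\end{tabular}
\caption{Where to find the results.}
\label{table-summary}
\end{table}

\subsection{Outline of the paper}

Section~\ref{sec-notation} fixes notation and states the known results that we
use. Section~\ref{sec-general} contains the general theory and the
counterexample. Sections~\ref{sec-half} to~\ref{sec-ms} treat the half-plactic,
shifted plactic, sylvester and metasylvester monoids in turn.

\section{Notations and basic definitions}\label{sec-notation}

Throughout, $\sigma:\A\to\ZZ_{\geq2}$ is arbitrary and $p_a=\sigma(a)-1$.

\paragraph{Words}
We write $|W|_a$ for the number of occurrences of $a$ in $W$ and $\cont(W)$ for
the set of letters of $W$, its \emph{content}. The \emph{evaluation} of $W$ is
$(|W|_a)_{a\in\A}$. The notation $W<y$ means that all letters of $W$ are smaller
than $y$, and $W>y$ is defined likewise.

The $i$-th occurrence of $a$ from the left is denoted by $(a,i)$. A
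\emph{weight} $\delta$ on $W$ assigns a positive integer to each occurrence.
The \emph{inflation} $W^\delta$ is obtained by replacing each occurrence
$(a,i)$ by $a^{\delta(a,i)}$. Words with the same evaluation have the same
weights.

\paragraph{Combinatorial Objects}
A \emph{column} is a strictly decreasing word. The \emph{height} of an
occurrence in a word is the greatest length of a strictly decreasing subword
starting with it.

Let $C=c_k\cdots c_1$ be a column and $y$ a letter. Let $r$ be the least index
with $y\leq c_r$, or $r=k+1$ if there is none. \emph{Inserting} $y$ in $C$ gives
the column $C'$ obtained by putting $y$ in position $r$. The \emph{bumped
letter} is $z=c_r$, and $z$ is the empty word if $r=k+1$.

We use the following classical facts \cite[Chapter 5]{Lothaire}. The tableau
$\Pt(yW)$ of the plactic class of $yW$ is obtained by inserting $y$ in the first
column of $\Pt(W)$, the bumped letter in the second column, and so on. The
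position $r$ taken by $y$ is its height in $yW$. It follows that the first
column of $\Pt(W)$ depends only on the stylic class of $W$. So does the greatest
length of a strictly decreasing subword with letters in a given interval of
$\A$.

An \emph{$N$-tableau} is a tableau whose rows are strictly increasing and form a
chain under inclusion. The row words of the $N$-tableaux form a section of the
stylic monoid, and its idempotents are the columns
\cite[Theorems 7.1 and 12.1]{AR}. The differences of successive rows form a set
partition, whose blocks are ordered by their minima. So the $N$-tableaux with
$k$ rows and a given content of size $n$ are counted by the Stirling number
$\stir nk$.

\paragraph{Monoids}
The monoid $\M(\A)=\A^*/{\equiv_\M}$ is always \emph{evaluation-preserving}:
equivalent words have the same evaluation. We write $\eqs$ for the congruence
defining $\M(\A,\sigma)$ and $\sim$ for the one defining $\M(\A,2)$. The free
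commutative monoid is $\Com(\A)$.

Following \cite{AHMNT}, $\M(\A)$ is of \emph{type 1} if the natural map
$\phi_\sigma:\M(\A,\sigma)\to\M(\A,2)\times\Com(\A,\sigma)$ is injective for all
$\sigma$. A word is \emph{regrouped} if the occurrences $(a,i)$ and $(a,i+1)$
are adjacent in it whenever they are adjacent in some word of its
$\equiv_\M$-class. The monoid is of \emph{type 2} if every class contains a
regrouped word, and the map $G$ sending a word to the lexicographically largest
regrouped word of its class commutes with doubling an occurrence.

\section{The \sg-Quotients of an Arbitrary Monoid}\label{sec-general}

\subsection{Cuts and Strands}

A \emph{cut} of $W$ is a pair of consecutive occurrences $(a,i)$, $(a,i+1)$ of
a letter. It is \emph{closed} if they are adjacent in $W$.

A \emph{step} consists in replacing a word by an $\equiv_\M$-equivalent one, in
doubling an occurrence, or in undoing such a doubling. Thus $W\sim W'$ exactly
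when $W$ and $W'$ are joined by steps. Cuts can be followed along steps. In a
step of the first kind, the cut $(a,i),(a,i+1)$ corresponds to the cut with the
same indices. A doubling creates one closed cut, between the two copies, and the
other cuts of the new word correspond in order to those of the old word.

\begin{defi}
A cut is \emph{rigid} if it is not closed and no sequence of steps carries it
to a closed cut. The rigid cuts of the letter $a$ divide its occurrences into
intervals, the \emph{$a$-strands} of the word, numbered from left to right.
\end{defi}

These notions do not involve $\sigma$.

\begin{lemma}\label{lem-strands}
\textup{(i)} The number of $a$-strands of $W$ depends only on the class $\xi$ of
$W$ in $\M(\A,2)$; we denote it by $s_a(\xi)$. A step does not change the index
of the strand containing an occurrence.

\textup{(ii)} Every strand of $W$ is contained in a strand of $XWY$.
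\end{lemma}

\begin{proof}
Corresponding cuts are both rigid or both non-rigid, and the cut created by a
doubling is not rigid. So a step induces an increasing bijection between the
rigid cuts of each letter, which gives (i). A sequence of steps closing a cut
of $W$ can be performed inside $XWY$, which gives (ii).
\end{proof}

\subsection{Expansible Monoids}

\begin{defi}
The monoid $\M(\A)$ is \emph{$\sigma$-expansible} if $U\equiv_\M V$ implies
$U^\delta\eqs V^\delta$ for every weight $\delta$. It is \emph{expansible} if it
is $\sigma$-expansible for all $\sigma$.
\end{defi}

It suffices to check this when $U=V$ is a defining relation. Indeed, a weight
induces the same weights on the three factors of $XUY$ as on those of $XVY$.

For $\xi\in\M(\A,2)$, let $\Omega_\sigma(\xi)=\prod_a(\ZZ/p_a\ZZ)^{s_a(\xi)}$.
For a word $W$ in the class $\xi$, let $\Phi_\sigma(W)\in\Omega_\sigma(\xi)$ be
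the list of the sizes of its strands, the $a$-strands being measured modulo
$p_a$.

\begin{thm}\label{thm-main}
For every evaluation-preserving monoid $\M(\A)$ and every $\sigma$, the map
$\Phi_\sigma$ induces a surjection
\[
\M(\A,\sigma)\longrightarrow\bigsqcup_{\xi\in\M(\A,2)}\Omega_\sigma(\xi).
\]
It is a bijection if and only if $\M(\A)$ is $\sigma$-expansible.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-strands}(i), a relation of $\M(\A)$ preserves the sizes of
the strands, and replacing $a$ by $a^{\sigma(a)}$ adds $p_a$ to the size of one
$a$-strand. So $\Phi_\sigma$ is defined on $\M(\A,\sigma)$. By the same lemma,
$\Phi_\sigma(W^\delta)$ lists the sums of $\delta$ over the strands of $W$.
This proves surjectivity. It also shows that
$\Phi_\sigma(U^\delta)=\Phi_\sigma(V^\delta)$ when $U\equiv_\M V$, so that
injectivity implies $\sigma$-expansibility.

Assume now that $\M(\A)$ is $\sigma$-expansible. If $W$ and $W'$ differ by a
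step, every inflation of $W$ is $\eqs$-equivalent to an inflation of $W'$. For a
step of the first kind this is the hypothesis. For the others it follows from
$a^ia^j=a^{i+j}$ and $a^i\eqs a^ia^{p_a}$, as in the plactic case
\cite[Proposition 4.4]{AHMNT}. Hence, if we fix a word $W$ in $\xi$, every
element of $\M(\A,\sigma)$ over $\xi$ is represented by some $W^\delta$.

Let $\epsilon_{a,i}$ be the indicator function of the occurrence $(a,i)$. Call
the cut $(a,i),(a,i+1)$ of a word $U$ \emph{loose} if
\[
U^{\delta+\epsilon_{a,i}}\eqs U^{\delta+\epsilon_{a,i+1}}
\qquad\text{for every weight }\delta.
\]
Closed cuts are loose. We claim that corresponding cuts are both loose or both
not loose. For a step of the first kind this follows from the hypothesis.
Suppose that $U'$ is obtained from $U$ by doubling an occurrence of $b$. For a
weight $\delta'$ on $U'$ we have $U'^{\delta'}=U^\delta$, where $\delta$ is
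obtained by adding the weights of the two copies. Every weight on $U$ arises in
this way after adding $p_b$ at that occurrence, which does not change the
$\eqs$-class. Moreover, adding $1$ to $\delta'$ at the left or right end of a
cut adds $1$ to $\delta$ at the same end of the corresponding cut. The claim
follows, and so every non-rigid cut is loose.

The $\eqs$-class of $W^\delta$ depends only on the image of $\delta$ in the
group $\prod_a(\ZZ/p_a\ZZ)^{|W|_a}$. We have shown that it is invariant under
translation by $\epsilon_{a,i}-\epsilon_{a,i+1}$ for every non-rigid cut. These
elements generate the kernel of the map that sums over strands. So the class of
$W^\delta$ is determined by $\Phi_\sigma(W^\delta)$.
\end{proof}

\begin{cor}\label{cor-size}
If $\M(\A,2)$ is finite, then
\begin{equation}
|\M(\A,\sigma)|\ \geq\ \sum_{\xi\in\M(\A,2)}\ \prod_{a\in\A}p_a^{\,s_a(\xi)},
\end{equation}
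with equality if and only if $\M(\A)$ is $\sigma$-expansible. In that case one
obtains normal forms by choosing a word in each class $\xi$, and raising the
last letter of each $a$-strand to an exponent between $1$ and $p_a$, for every
$a$.
\end{cor}

\subsection{The Two Types}

\begin{prop}\label{prop-types}
\textup{(i)} A monoid is of type 1 if and only if it is expansible and no word
has a rigid cut.

\textup{(ii)} A monoid of type 2 is expansible, and the strands of $G(W)$ are
its maximal runs of equal letters.
\end{prop}

\begin{proof}
(i) The map $\phi_\sigma$ is the surjection $\Phi_\sigma$ followed by the map
that adds the sizes of the strands of each letter. The latter is injective for
all $\sigma$ if every $s_a(\xi)$ is at most $1$. Otherwise it is not injective
for $\sigma=3$.

(ii) If $U\equiv_\M V$, then $G(U^\delta)=G(U)^\delta=G(V)^\delta=G(V^\delta)$,
so even $U^\delta\equiv_\M V^\delta$. For a cut of $W$, the property of being
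closed in $G(W)$ is preserved by steps, and it holds if the cut is closed in
$W$. Hence it holds for every non-rigid cut. The converse is clear.
\end{proof}

Thus Theorem~\ref{thm-main} contains Theorems 3.4 and 3.8 of \cite{AHMNT}. It
also applies to many monoids without any knowledge of canonical words.

\begin{prop}
Suppose that $\M(\A)$ is presented by relations $U\,ac\,V=U\,ca\,V$, and that
each remains true when letters are inserted anywhere in $U$ and $V$. Then
$\M(\A)$ is expansible.
\end{prop}

\begin{proof}
In an inflation $U'a^ic^jV'$, exchange one $a$ and one $c$ at a time. Each
exchange is the given relation with letters inserted in $U$ and $V$.
\end{proof}

This covers, for instance, the Baxter monoid~\cite{Giraudo}.

\subsection{Idempotents and Isomorphisms}

\begin{thm}\label{thm-idem}
Let $\M(\A)$ be $\sigma$-expansible. A word $W$ is idempotent in
$\M(\A,\sigma)$ if and only if it is idempotent in $\M(\A,2)$ and $p_a$ divides
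$|W|_a$ for all $a$. Hence the number of idempotents of $\M(\A,\sigma)$ is
\begin{equation}
\sum_{\xi=\xi^2}\ \prod_{a\in\cont(\xi)}p_a^{\,s_a(\xi)-1}.
\end{equation}
\end{thm}

\begin{proof}
The conditions are clearly necessary. Suppose that the class $\xi$ of $W$ is
idempotent, fix $a\in\cont(W)$ and let $s=s_a(\xi)$. For words $U,V$ in $\xi$,
the $i$-th $a$-strands of $U$ and of $V$ lie in $a$-strands of $UV$, whose
indices we call $\lambda(i)$ and $\rho(i)$. By Lemma~\ref{lem-strands}, these are
non-decreasing maps of $[1,s]$ that do not depend on $U$ and $V$. Comparing the
two bracketings of $WWW$ gives $\lambda^2=\lambda$, $\rho^2=\rho$ and
$\lambda\rho=\rho\lambda$.

The images of $\lambda$ and $\rho$ cover $[1,s]$, we have
$\max\lambda\leq\min\rho$, and the images meet because
$\lambda\rho=\rho\lambda$. So they are $[1,k]$ and $[k,s]$ for some $k$. Since
both maps are idempotent and non-decreasing, $\lambda(i)=\min(i,k)$ and
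$\rho(i)=\max(i,k)$. Therefore the $a$-strands of $WW$ have the same sizes as
those of $W$, except for the $k$-th, which is larger by $|W|_a$. We conclude by
Theorem~\ref{thm-main}.
\end{proof}

The next statement is a variant of \cite[Theorem 3.10]{AHMNT}.

\begin{prop}\label{prop-iso}
If no non-trivial permutation of $\A$ induces an automorphism of $\M(\A,2)$,
then $\M(\A,\sigma)\cong\M(\A,\tau)$ implies $\sigma=\tau$.
\end{prop}

\begin{proof}
The content map is the projection onto the largest commutative idempotent
quotient. Hence an isomorphism sends the elements of content $\{a\}$, of which
there are $p_a$, onto those of content $\{\pi(a)\}$, for some permutation $\pi$.
Collapsing each of these sets gives $\M(\A,2)$, so $\pi$ induces an automorphism
of $\M(\A,2)$. Thus $\pi$ is the identity and $\sigma=\tau$.
\end{proof}

\subsection{A Plactic-like Monoid that is not Expansible}

A common definition of a plactic-like congruence on words over the positive
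integers, going back to Hivert and Nzeutchap (see \cite{Priez}), has two axioms.
First, $U\equiv V$ if and only if $U$ and $V$ have the same evaluation and their
standardizations $\std(U)$ and $\std(V)$ are equivalent. Second, equivalence is
preserved by restriction to an interval of the alphabet.

\begin{prop}\label{prop-counter}
Some congruence satisfying both axioms, and lying between the plactic and the
hypoplactic congruences, is not $3$-expansible on $\{1,\dots,7\}$.
\end{prop}

\begin{proof}
Let $U=3217435465$ and $V=7324354651$, so that
\[
\std(U)=(3,2,1,10,5,4,7,6,9,8),\qquad \std(V)=(10,3,2,5,4,7,6,9,8,1).
\]
Add to the Knuth relations all pairs of words of equal evaluation having these
two standardizations. Both permutations have the recoils $1,2,4,6,8,9$, a recoil
being a value $i$ that stands to the right of $i+1$. So every word with one of
these standardizations has a unique rearrangement with the other. Hence the
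rewritings of a word correspond to those of its standardization, which is the
first axiom. Equality of the recoils also shows that the new relations hold in
the hypoplactic monoid. The two permutations become plactic equivalent when $1$
is deleted, and also when $10$ is deleted. This gives the second axiom.

Since there are six recoils, $U=V$ is the only new relation on $\{1,\dots,7\}$.
Let $\delta$ double one occurrence of $4$, and let $W$ be equal to $U^\delta$ in
the $3$-quotient of the plactic monoid. Then $W$ is stylic equivalent to $U$,
and $|W|_4$ is odd. The word $U$ has no strictly decreasing subword of length
four, and neither $432$ nor $654$ is a subword of it. These properties are
stylic invariants, so they hold for $W$.

As $V$ contains the subword $7321$, it is not a factor of $W$, and
$W\neq V^\delta$. If $W=XUY$, then $X$ or $Y$ contains $4$ because $|U|_4=2$,
and this produces the subword $432$ or $654$. So the new relation never applies
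to $W$, and $U^\delta\not\equiv_3V^\delta$.
\end{proof}

Part of the type 1 enumeration nevertheless survives in such quotients.

\begin{prop}
Let $\Nn(\A)$ be of type 1 with $\Nn(\A,2)$ finite. Let $\M(\A)$ be its quotient
by evaluation-preserving relations $U=V$ with $|U|_a\leq d$ for all $a$. Then, as
long as all $p_a\geq d$, the cardinality $|\M(\A,\sigma)|$ is a polynomial of
degree at most one in each $\sigma(a)$.
\end{prop}

\begin{proof}
The elements of $\Nn(\A,\sigma)$ of content $\B$ are the pairs $(\xi,e)$, with
$\xi\in\Nn(\A,2)$ of content $\B$ and $e\in\prod_{b\in\B}[1,p_b]$. The
identifications $XUY=XVY$ preserve $e$. When $X$ and $Y$ are inflated, $e$ runs
over all vectors such that $e_b=|U|_b$ for $b\in\B\setminus\cont(XY)$. So the
number of classes with a given $e$ depends only on $\B$ and the numbers
$\min(e_b,d+1)$. Each of these equals $d+1$ for $p_b-d$ values of $e_b$, and
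takes every smaller value once.
\end{proof}

\section{The \sg-Half-Plactic Monoids}\label{sec-half}

\subsection{The Half-Plactic Monoid}

Let $\Hf(\A)$ be presented by $xzy=zxy$ for $x\leq y<z$. The $i$-th \emph{pile}
of a word is the subword formed by its occurrences of height $i$. Piles are
non-decreasing words, and their minima increase strictly with $i$. They are the
piles of patience sorting, read from the right; see \cite{CMS} for the
associated monoids.

\subsection{Quotient Type}

\begin{lemma}\label{lem-half}
If $x\leq y<W$, then $xWy\eqs Wxy$. In particular, $\Hf(\A)$ is expansible.
\end{lemma}

\begin{proof}
For $z>y$ we have $yzy=zyy$, hence $y^{p_y}zy\eqs zy$. Using this from right to
left, we can place $y^{p_y}$ before every letter of $W$ in $Wy$. We can then
remove these factors from left to right, keeping only the first. So
$Wy\eqs y^{p_y}Wy$. For $W=zW'$ we get
\[
xzW'y\eqs xzy^{p_y}W'y\eqs zxy^{p_y}W'y\eqs zxW'y,
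\]
and the first claim follows by induction. Applying it to one $x$ at a time gives
$x^iz^jy^l\eqs z^jx^iy^l$.
\end{proof}

\begin{thm}\label{thm-half}
A section of $\Hf(\A,\sigma)$ is given by the words $P_k\cdots P_1$ with
$k\geq0$, where the $P_i$ are non-empty non-decreasing words,
$\min P_1<\dots<\min P_k$, and $|P_i|_a\leq p_a$ for all $i$ and $a$.
\end{thm}

\begin{proof}
Write $W=W_1v_1\cdots W_mv_m$, where $v_1\cdots v_m$ is the first pile. Then
$W_j>v_j$ for all $j$, so Lemma~\ref{lem-half} gives
$W\eqs W_1\cdots W_m\,v_1\cdots v_m$. The piles of $W_1\cdots W_m$ are the other
piles of $W$. By induction, and after reducing exponents, $W$ is equivalent to a
word of the stated form.

In a factor $xzy$ or $zxy$ with $x\leq y<z$, the height of $x$ is at most that of
$y$. So the defining relations change no height. Doubling an occurrence gives
two occurrences of the same height and changes no other height. Hence the image
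of each pile in $\Com(\A,\sigma)$ is an invariant. The piles of $P_k\cdots P_1$
are the $P_i$, so these words are pairwise inequivalent.
\end{proof}

If $|\A|\geq3$, the monoid $\Hf(\A)$ is of neither type. Let $a<b<c$. The piles
show that $b^2ab\not\equiv_3bab^2$, so it is not of type 1. We have $acb=cab$,
but no defining relation applies to $accb$, so it is not of type 2 by the proof
of Proposition~\ref{prop-types}(ii).

\subsection{The \sg-Half-Plactic Monoids}

\begin{cor}\label{cor-half}
The numbers of elements and of idempotents of $\Hf(\A,\sigma)$ are respectively
\begin{equation}
\prod_{a\in\A}\Bigl(1+p_a\prod_{b>a}\sigma(b)\Bigr)
\qquad\text{and}\qquad
\sum_{\{b_1<\dots<b_k\}\subseteq\A}\ \prod_{i=1}^k\sigma(b_i)^{i-1}.
\end{equation}
Moreover, $\Hf(\A,\sigma)\cong\Hf(\A,\tau)$ only if $\sigma=\tau$.
\end{cor}

\begin{proof}
Each letter $a$ is the minimum of at most one pile, and there are
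$p_a\prod_{b>a}\sigma(b)$ piles with minimum $a$. This gives the first formula.

Let $W$ have content $\{b_1<\dots<b_k\}$. If $W$ is idempotent in $\Hf(\A,2)$,
then it has $k$ piles, as $W^k$ does. Conversely, if $W$ has $k$ piles, then
$b_i$ is the minimum of the $i$-th one, so $b_iW\sim W$ for all $i$ and $W$ is
idempotent. In the normal form, the exponents of $b_i$ in $P_1,\dots,P_{i-1}$ are
then arbitrary in $[0,p_{b_i}]$. Theorem~\ref{thm-idem} determines its exponent
in $P_i$, which gives the second formula.

Finally, for distinct letters, $aba\sim ba$ holds exactly when $a<b$. So
Proposition~\ref{prop-iso} applies.
\end{proof}

A congruence that satisfies the standardization axiom and contains $aba=baa$
for some $a<b$ contains the first Knuth relation. Its power quotients are
therefore finite, and Corollary~\ref{cor-half} gives the best possible bound on
their sizes.

\section{The \sg-Shifted Plactic Monoids}\label{sec-sh}

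\subsection{The Shifted Plactic Monoid}

The monoid $\Sh(\A)$ is presented by the following relations~\cite{Serrano}:
\begin{align*}
abdc&=adbc\ \ (a\leq b\leq c<d), & acdb&=acbd\ \ (a\leq b<c\leq d),\\
dacb&=adcb\ \ (a\leq b<c<d),     & badc&=bdac\ \ (a<b\leq c<d),\\
dbca&=bdca\ \ (a<b\leq c<d),     & cbda&=cdba\ \ (a<b<c\leq d),\\
bcda&=bcad\ \ (a<b\leq c\leq d), & cadb&=cdab\ \ (a\leq b<c\leq d).
\end{align*}
Let $\Sh'(\A)$ be presented by
\begin{align}
yxz&=yzx &&(x<y\leq z),\tag{S1}\label{S1}\\
t\,xzy&=t\,zxy &&(t\leq x\leq y<z),\tag{S2}\label{S2}\\
xzy\,t&=zxy\,t &&(x\leq y<z,\ t<y).\tag{S3}\label{S3}
\end{align}
The first three of Serrano's relations in the left column are \eqref{S2} and
\eqref{S3}, and the other five follow from \eqref{S1}. Conversely, taking $b=c$
in $bcda=bcad$ and multiplying on the left by $b^{p_b-1}$ gives \eqref{S1} in
$\Sh(\A,\sigma)$. So $\Sh(\A,\sigma)=\Sh'(\A,\sigma)$ for all $\sigma$, and we
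work with $\Sh'(\A)$ from now on.

Reversing words and the order of $\A$ turns the first Knuth relation into
\eqref{S1}. Lemma~\ref{lem-half} thus gives
\begin{equation}\label{eq-D}
yXz\eqs yzX\qquad\text{if }X<y\leq z.
\end{equation}
In particular, for a column $C$,
\begin{equation}\label{eq-absorb}
CU\sim C\qquad\text{if }\cont(U)\subseteq\cont(C).
\end{equation}
Repeated use of \eqref{S3} gives, in $\Sh'(\A)$,
\begin{equation}\label{eq-slide}
u\,\Delta\,vt=\Delta\,u\,vt\qquad\text{if $\Delta vt$ is a column and }u\leq v,
\end{equation}
where $u,v,t$ are letters.

\subsection{The 2-Shifted Plactic Monoid}

All relations of $\Sh(\A,2)$ hold in the stylic monoid. We determine the fibres
of the resulting projection.

\paragraph{An invariant}
Define operators on finite sets of positive integers. Let
$\pi_1(S)=S\cup\{1\}$. For $r\geq2$, let $\pi_r(S)$ be the image of $S$ under the
map that sends $r-1$ to $r$ and fixes all other integers. The latter maps are
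the usual generators of the Catalan monoid, whose relation to the stylic monoid
is studied in \cite{Volkov,Stein}. One checks directly that the $\pi_r$ are
idempotent, that $\pi_r$ and $\pi_s$ commute if $|r-s|\geq2$, and that
\begin{equation}\label{eq-pi}
\pi_{r+1}\pi_r\pi_{r+1}=\pi_{r+1}\pi_r\quad(r\geq1),\qquad
\pi_r\pi_{r+1}\pi_r=\pi_{r+1}\pi_r\quad(r\geq2).
\end{equation}
If the letters of $W$ have heights $h_1,\dots,h_n$ from left to right, we set
\[
S(W)=\pi_{h_1}\cdots\pi_{h_n}(\varnothing).
\]
For $W$ non-empty, $\max S(W)$ is the length of the first column of $\Pt(W)$.
For example, if $a<b$, then $S(ba)=\{2\}$ and $S(aba)=\{1,2\}$.

\begin{lemma}\label{lem-S}
If $W\sim W'$, then $S(W)=S(W')$.
\end{lemma}

\begin{proof}
Doubling a letter repeats one operator. Consider now a defining relation,
followed by a suffix $Y$. Heights outside the rewritten factor do not change, so
we compare the operators of its two sides. Let $\eta(u)$ be the height of $u$ in
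$uY$. This is a non-decreasing function of $u$. Put $i=\eta(x)$.

In \eqref{S1}, if $\eta(z)\geq i+2$, then no height changes and the operators of
$x$ and $z$ commute. Otherwise $yxz$ gives $\pi_{i+1}\pi_i\pi_i$ or
$\pi_{i+1}\pi_i\pi_{i+1}$, and $yzx$ gives $\pi_{i+1}\pi_{i+1}\pi_i$. All three
equal $\pi_{i+1}\pi_i$.

For \eqref{S2} and \eqref{S3}, let $Y$ be the suffix following $y$. No height
changes, and the height of $z$ exceeds $\eta(y)\geq i$. If it is at least $i+2$,
the operators of $x$ and $z$ commute. Otherwise $\eta(y)=i$, and $xzy$ and $zxy$
give $\pi_i\pi_{i+1}\pi_i$ and $\pi_{i+1}\pi_i$. These agree if $i\geq2$, which
is the case in \eqref{S3} because $t<y$. In \eqref{S2} with $i=1$, the letter $t$
has height $1$, and both sides give $\pi_1\pi_2\pi_1$.
\end{proof}

\paragraph{Left Insertion}
In this paragraph $C=c_k\cdots c_1$ is a non-empty column. Inserting $y$ in $C$
puts it in position $r$, gives the column $C'$ and bumps $z$. We write
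$C^{(i)}=c_i\cdots c_1$ and, for $S=\{i_1<\dots<i_m\}$ with $i_m=k$,
\[
C_S=C^{(i_1)}\cdots C^{(i_m)}.
\]

\begin{lemma}\label{lem-col}
\textup{(i)} If $r\geq2$, then $yC\sim C'z$.

\textup{(ii)} In all cases, $yzC\sim yC\sim yC'z$.
\end{lemma}

\begin{proof}
(i) This is trivial if $r=k+1$. Otherwise \eqref{eq-slide} brings $y$ just
before $c_r$, and \eqref{eq-D} sends $c_r$ to the right end.

(ii) If $r\geq2$, then (i) and \eqref{eq-absorb} give $zC\sim Cz\sim C$, and
$yC\sim yyC\sim yC'z$. Let $r=1$, so that $z=c_1$. The case $k=1$ is trivial, so
write $C=\Delta c_2c_1$. By \eqref{eq-slide} and \eqref{S2},
\[
yC\sim\Delta\,y\,y\,c_2c_1\sim\Delta\,y\,c_2\,y\,c_1\sim y\,\Delta c_2y\,c_1=yC'z.
\]
Applying this to the column $\Delta c_1$, and then \eqref{S2}, we get
\[
y\,c_1C\sim y\,\Delta c_1\,c_2c_1\sim y\,\Delta\,y\,c_1c_2c_1
\sim y\,\Delta\,y\,c_2c_1\sim yyC\sim yC.\qedhere
\]
\end{proof}

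\begin{lemma}\label{lem-comm}
If $1\leq i<j\leq k$ and $y>c_{i+1}$, then
$y\,C^{(i)}C^{(j)}\sim C^{(i)}\,y\,C^{(j)}$.
\end{lemma}

\begin{proof}
Let $\Delta>c_{i+1}$ be any column. In $C^{(i)}\Delta C^{(i+1)}$, slide the
letters $c_1,\dots,c_i$ of the first factor to the right by \eqref{eq-slide}, in
this order, stopping each $c_m$ just before $c_{m+1}$. The result is
$\Delta\,(c_ic_{i+1})(c_{i-1}c_i)\cdots(c_1c_2)\,c_1$. Comparing with the case
where $\Delta$ is empty gives
\begin{equation}\label{eq-delta}
C^{(i)}\Delta\,C^{(i+1)}\sim\Delta\,C^{(i)}C^{(i+1)}.
\end{equation}
Now write $C^{(j)}=\Delta C^{(i+1)}$. Let the insertion of $y$ in $\Delta$ give
$\Delta'$ and bump $z'$. By \eqref{eq-delta} and Lemma~\ref{lem-col}(i),
\begin{align*}
C^{(i)}yC^{(j)}&\sim C^{(i)}\Delta'C^{(i+1)}z'\sim\Delta'C^{(i)}C^{(i+1)}z',\\
yC^{(i)}C^{(j)}&\sim y\,\Delta C^{(i)}C^{(i+1)}\sim\Delta'C^{(i)}z'C^{(i+1)}.
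\end{align*}
The two final words are equal if $z'$ is empty. Otherwise \eqref{eq-D} moves
$z'$ just after the letter $y$ of $\Delta'$ in both.
\end{proof}

\begin{prop}\label{prop-insert}
We have $y\,C_S\sim C'_{\pi_r(S)}\,z$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-comm}, $y$ passes all factors $C^{(i)}$ with $i\leq r-2$, and
these are equal to $C'^{(i)}$. Let $C^{(i)}$ be the next factor. If $i=r-1$, then
$yC^{(i)}=C'^{(r)}$. If $i\geq r$, Lemma~\ref{lem-col} gives
$yC^{(i)}\sim C'^{(i)}z$ when $r\geq2$, and $yC^{(i)}\sim C'^{(1)}C'^{(i)}z$ when
$r=1$.

The part already treated now ends with $C'^{(l)}$ or $C'^{(l)}z$ for some
$l\geq r$. Since $C'^{(l)}\sim C'^{(l)}y$, Lemma~\ref{lem-col}(ii) shows that
\[
C'^{(l)}z\,C^{(j)}\sim C'^{(l)}C^{(j)}\sim C'^{(l)}C'^{(j)}z\qquad(j\geq r).
\]
This deals with the remaining factors one at a time. If $C'^{(r)}$ appears
twice, one copy is removed by \eqref{eq-absorb}.
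\end{proof}

\paragraph{Normal forms}

\begin{thm}\label{thm-sh2}
Two words are equal in $\Sh(\A,2)$ if and only if they are stylic equivalent and
have the same set $S$. Let $N$ be a non-empty word, and let $C$, of length $k$,
be the first column of $\Pt(N)$. Then the elements over the stylic class of $N$
are the $2^{k-1}$ distinct elements $C_SN$ with $\max S=k$.
\end{thm}

\begin{proof}
Let $W$ be non-empty and let $C,C_2,\dots,C_m$ be the columns of $\Pt(W)$.
Iterating Proposition~\ref{prop-insert} gives $W\sim C_{S(W)}R$, where $R$
consists of the bumped letters. Thus $\Pt(R)$ has columns $C_2,\dots,C_m$.

Put $D=C_2$. Inserting $c_1,\dots,c_k$ successively in $D$ gives $C$ and bumps
the letters of $D$ in increasing order. So, for any $T$,
Proposition~\ref{prop-insert} gives $CD_T\sim C_{T'}D$ for some $T'$. By
\eqref{eq-absorb},
\[
CD_T\sim CCD_T\sim CC_{T'}D\sim CD.
\]
Since $C_{S(W)}$ ends with $C$, induction on $m$ now yields
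\begin{equation}\label{eq-nf}
W\sim C_{S(W)}\,C_2\cdots C_m.
\end{equation}
By \eqref{eq-absorb} again, $CW\sim CC_2\cdots C_m$ and $W\sim C_{S(W)}\,CW$.

The first of these shows that the class of $CW$ is unchanged when a Knuth
relation is applied to $W$. It is also unchanged when a letter of $W$ is
doubled, because $C$ stays the same. So it depends only on the stylic class of
$W$. The second, together with Lemma~\ref{lem-S}, then proves the first
assertion.

In the stylic monoid, $cC=Cc=C$ for every letter $c$ of $C$. Hence $C_SN$ is
stylic equivalent to $N$, and each $c_i$ in its prefix $C_S$ has height $i$. So
the factor $C^{(i)}$ acts by $\pi_i\cdots\pi_1$, which sends a set $T$ to
$\{i\}\cup\{t\in T:t>i\}$. Therefore $S(C_SN)=S$.
\end{proof}

\subsection{Quotient Type}

\begin{lemma}\label{lem-sh-exp}
The monoid $\Sh'(\A)$ is expansible.
\end{lemma}

\begin{proof}
The inflations of \eqref{S1} follow by repeated use of \eqref{eq-D}. In those of
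\eqref{S2} and \eqref{S3}, the extra copies of $z$ can be sent to the right end
of both sides by \eqref{eq-D}, so we may assume that $z$ occurs once. In an
inflation of \eqref{S2}, this $z$ then crosses the copies of $x$ one at a time,
by \eqref{S2} itself.

In \eqref{S3}, the extra copies of $y$ can likewise be sent to the right, and
those of $t$ play no role. It remains to prove that $x^izyt\eqs zx^iyt$. If
$t<x$, this follows from \eqref{S3} and, for $s\geq1$, from
\[
xzx^syt\eqs xzxt\,x^{s-1}y\eqs zxxt\,x^{s-1}y\eqs zx^{s+1}yt.
\]
Let $x\leq t<y$. For any letter $u$ with $x\leq u<y$, four uses of \eqref{S2}
give
\[
xxxzyu=xxzxyu=xzxxyu=xzxyxu=xxzyxu.
\]
Multiplying on the left by $x^{p_x-1}$, we get $xxzyu\eqs xzyxu$. Using this
repeatedly, then \eqref{S3}, and then \eqref{S2} repeatedly, we obtain
\[
x^izyt\eqs xzy\,x^{i-1}t\eqs zxy\,x^{i-1}t\eqs zx^iyt.\qedhere
\]
\end{proof}

\begin{thm}\label{thm-sh-type}
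The shifted plactic monoid is of type 1.
\end{thm}

\begin{proof}
Being of type 1 depends only on the power quotients. By
Proposition~\ref{prop-types} and Lemma~\ref{lem-sh-exp}, we must show that
$\Sh'(\A)$ has no rigid cut. By Lemma~\ref{lem-strands}, for each letter it is
enough to treat one word in each class, and we may treat a cut inside any factor
containing it.

First let $a$ be the smallest letter of a word. In \eqref{eq-nf}, consecutive
occurrences of $a$ are adjacent or bound a factor $a\,\Delta d\,a$, where
$\Delta d>a$ is a column. This factor equals $\Delta\,ada$ by \eqref{eq-slide}.
Doubling the first $a$ and using $aada=adaa$ closes the cut. So the smallest
letter of any word has no rigid cut. If $X<b$, then $bXb\sim bX$, so the cut of
$b$ in $bXb$ is not rigid either. Since $bXZb\sim bXbZb$, the same holds in
\begin{equation}\label{eq-shape}
b\,XZ\,b\qquad\text{whenever }X<b<Z.
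\end{equation}

Now take the word $C_SN$, where $N$ is the row word of an $N$-tableau. The
letters of $C$ are the minima of its rows, so only larger letters precede the
first occurrence in $N$ of a letter of $C$. Hence every cut whose left end lies
in $C_S$ bounds a factor of the form \eqref{eq-shape}. A cut inside $N$ joins two
successive rows. It bounds a factor $bZXb$ with $X<b<Z$ and $Z$ increasing, and
$bZXb\sim bXZb$ by \eqref{eq-D}. So no cut of $C_SN$ is rigid.
\end{proof}

\subsection{The \sg-Shifted Plactic Monoids}

Let $t_0=1$ and $t_n=\sum_{k=1}^n2^{k-1}\stir nk$ for $n\geq1$. This sequence
begins with $1,1,3,11,47,227$.

\begin{cor}\label{cor-sh}
We have
\begin{equation}
|\Sh(\A,\sigma)|=\sum_{\B\subseteq\A}t_{|\B|}\prod_{b\in\B}(\sigma(b)-1).
\end{equation}
For $\sigma$ constant equal to $q$, the exponential generating function of these
numbers, as $|\A|$ varies, is
$\frac12e^z\bigl(1+\exp(2e^{(q-1)z}-2)\bigr)$. The monoid $\Sh(\A,\sigma)$ has
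$(3^{|\A|}+1)/2$ idempotents, and $\Sh(\A,\sigma)\cong\Sh(\A,\tau)$ only if
$\sigma=\tau$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-sh2}, $\Sh(\A,2)$ has $t_{|\B|}$ elements of content $\B$.
The cardinality follows from Theorem~\ref{thm-sh-type} and
Corollary~\ref{cor-size}. The generating function follows from
$\sum_n\stir nk u^n/n!=(e^u-1)^k/k!$.

A non-identity idempotent of $\Sh(\A,2)$ lies over a column $C$, so it is one of
the $C_S$. All of these are idempotent by \eqref{eq-absorb}. By
Theorem~\ref{thm-idem}, $\Sh(\A,\sigma)$ thus has
$1+\sum_{k\geq1}\binom{|\A|}k2^{k-1}$ idempotents. Finally, for distinct letters,
$bab\sim ba$ holds exactly when $a<b$. So Proposition~\ref{prop-iso} applies.
\end{proof}

\section{The \sg-Sylvester Monoids}\label{sec-sylv}

\subsection{The Sylvester Monoid}

The monoid $\Sylv(\A)$ is presented by $ac\,W\,b=ca\,W\,b$ for
$a\leq b<c$~\cite{HNT}. Its elements are the binary search trees: each label is
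at least the labels of its left subtree and smaller than those of its right
subtree.

We use three results from \cite[Section 7]{AHMNT}. The monoid is of type 2. The
elements of $\Sylv(\A,\sigma)$ are the \emph{$\sigma$-reduced} trees, in which no
$\sigma(a)$ consecutive nodes of a path have the label $a$. A tree is idempotent
in $\Sylv(\A,2)$ if and only if, for each label, the lowest node with that label
has an empty left subtree.

\subsection{The \sg-Sylvester Monoids}

Let $\mathcal D_k$ be the set of sequences $d=(d_1,\dots,d_k)$ of non-negative
integers such that
\[
h_i:=i-d_1-\dots-d_i\geq1\qquad(1\leq i\leq k).
\]
We put $h_0=0$. The set $\mathcal D_0$ consists of the empty sequence.

\begin{thm}\label{thm-sylv}
For every $\sigma$,
\begin{equation}\label{eq-sylv}
|\Sylv(\A,\sigma)|=\sum_{\{b_1<\dots<b_k\}\subseteq\A}\ \sum_{d\in\mathcal D_k}\
\prod_{i=1}^kp_{b_i}\,\sigma(b_i)^{d_i},
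\end{equation}
and the number of idempotents of $\Sylv(\A,\sigma)$ is
\begin{equation}\label{eq-sylv-idem}
\sum_{\{b_1<\dots<b_k\}\subseteq\A}\ \sum_{d\in\mathcal D_k}\
\prod_{i\,:\,d_i>0}p_{b_i}\,\sigma(b_i)^{d_i-1}.
\end{equation}
\end{thm}

\begin{proof}
Let $z$ be the largest label of a $\sigma$-reduced tree $T$. The nodes labelled
$z$ have no right subtree. They all lie on the path from the root that turns
left at these nodes and right at the others. Replace each of them by its left
subtree, and call the result $T'$. The other nodes of the path form the right
branch of $T'$. Their labels increase strictly, so $T'$ is $\sigma$-reduced.

Let this branch have $h$ nodes. To recover $T$, one inserts chains of
$e_0,\dots,e_h$ nodes labelled $z$ above, between and below them. The $e_j$ are
arbitrary in $[0,p_z]$ and not all zero. If the first non-zero one is $e_{h-d}$,
then the right branch of $T$ has $h+1-d$ nodes, and there are $p_z\sigma(z)^d$
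choices. Adding the labels $b_1,\dots,b_k$ in turn gives \eqref{eq-sylv}, with
$h_i$ the length of the right branch at stage $i$.

These insertions do not change the left subtree of any node of $T'$, and the
lowest node labelled $z$ has an empty left subtree exactly when $e_h>0$. By
Theorem~\ref{thm-idem}, the idempotents are obtained by requiring at each stage
that $e_h>0$ and that $p_z$ divide $e_0+\dots+e_h$. This determines $e_h$ from
the other $e_j$. There remain $p_z\sigma(z)^{d-1}$ choices if $d>0$, and one if
$d=0$.
\end{proof}

For $\sigma=3$ and $|\A|=2,3,4$, formula \eqref{eq-sylv} gives $21$, $255$ and
$3945$, the values tabulated in \cite{AHMNT}.

\section{The \sg-Metasylvester Monoids}\label{sec-ms}

\subsection{The Metasylvester Monoid}

The monoid $\MS(\A)$ of Novelli and Thibon~\cite{NT} is presented by
\[
ab\,U\,a=ba\,U\,a\quad(a<b),\qquad
b\,U\,ac\,V\,b=b\,U\,ca\,V\,b\quad(a<b<c).
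\]
Applying these relations from left to right as long as possible leads to the
unique word of the class having no subword $aba$ with $a<b$. The monoid is of
type 2, and those of these words that have no factor $a^{\sigma(a)}$ form a
section of $\MS(\A,\sigma)$ \cite[Section 9]{AHMNT}. We call them
\emph{normal}.

\subsection{The 2-Metasylvester Monoid}

The following lemma restates, in terms of words, the description of the
idempotents in \cite[Proposition 9.9]{AHMNT}.

\begin{lemma}\label{lem-ms}
A normal word $W$ is idempotent in $\MS(\A,2)$ if and only if the first
occurrences of its letters come in decreasing order.
\end{lemma}

\begin{proof}
For letters $a<b$ of $W$, some $b$ precedes some $a$ in $WW$. This remains true
when the relations are applied from left to right. In a word without the subword
$aba$, it means that the first $b$ precedes the first $a$. So the condition is
necessary. If it holds, then for each letter $a$ of $W$ we can write $W=XaY$ with
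$X>a$. The first relation gives $aW\sim XaaY\sim W$.
\end{proof}

\subsection{The \sg-Metasylvester Monoids}

For a letter $z$, put
\[
w_0(z)=p_z,\qquad w_1(z)=\sigma(z)^2-1,\qquad
w_d(z)=\sigma(z)^2p_z^{\,d-1}\quad(d\geq2).
\]
For $k\geq1$, let $\mathcal D'_k$ be the set of $d\in\mathcal D_k$ with $h_k=1$,
and let $\mathcal D'_0=\mathcal D_0$.

\begin{thm}\label{thm-ms}
For every $\sigma$,
\begin{equation}\label{eq-ms}
|\MS(\A,\sigma)|=\sum_{\{b_1<\dots<b_k\}\subseteq\A}\ \sum_{d\in\mathcal D'_k}\
\prod_{i=1}^kh_i\,w_{d_i}(b_i),
\end{equation}
and the number of idempotents of $\MS(\A,\sigma)$ is
\begin{equation}\label{eq-ms-idem}
\sum_{\{b_1<\dots<b_k\}\subseteq\A}\ \sum_{d\in\mathcal D'_k}\
\prod_{i\,:\,d_i>0}\sigma(b_i)\,p_{b_i}^{\,d_i-1}.
\end{equation}
\end{thm}

\begin{proof}
A normal word with largest letter $z$ is uniquely of the form
\begin{equation}\label{eq-dec}
z^{e_0}W_1z^{e_1}\cdots W_dz^{e_d},
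\end{equation}
where the $W_j<z$ are non-empty normal words with pairwise disjoint contents.
The exponents lie in $[0,p_z]$, they are not all zero, and
$e_1,\dots,e_{d-1}$ are positive. Every such word is normal, and there are
$w_d(z)$ choices of exponents.

Call a set of non-empty normal words whose contents partition
$\{b_1,\dots,b_i\}$ a \emph{forest of stage $i$}. It arises in exactly one way
from a forest of stage $i-1$, by choosing an ordered list of $d_i$ of its words
and joining them as in \eqref{eq-dec} with $z=b_i$. The forest of stage $i$ then
has $h_i$ words, and the number of lists is $h_{i-1}!/(h_i-1)!$. We must end with
a single word, so $h_k=1$. The product of the numbers of lists is then
$h_1\cdots h_k$, which proves \eqref{eq-ms}.

The word \eqref{eq-dec} satisfies the condition of Lemma~\ref{lem-ms} if and only
if $e_0>0$, each $W_j$ satisfies it, and all letters of $W_j$ exceed those of
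$W_{j+1}$. So, for an idempotent, the contents in every forest are intervals of
$\{b_1,\dots,b_k\}$. The list is then forced: it consists of the $d_i$ words with
the largest letters, in decreasing order. By Theorem~\ref{thm-idem}, it remains
to require that $p_z$ divide $e_0+\dots+e_d$, which determines $e_0$. This leaves
$\sigma(z)p_z^{d-1}$ choices if $d>0$, and one if $d=0$.
\end{proof}

Each of the sums \eqref{eq-sylv}, \eqref{eq-sylv-idem}, \eqref{eq-ms} and
\eqref{eq-ms-idem} can be evaluated in $O(|\A|^3)$ arithmetic operations, by
reading the letters in increasing order and keeping one subtotal for each value
of $h_i$.

\end{document}
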